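# Analysis of Spectral Clustering with a Bounded Number of Nearest Neighbors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian of the $k$-nearest-neighbor graph of $n$ points sampled from a continuous positive density on a compact manifold of dimension $d\ge2$. The known consistency results for spectral clustering on this graph need $k$ to grow at least like $\log n$, although in applications $k$ is held fixed. We prove that no growth is needed. For every fixed $k\ge k_0(d)$, the rescaled eigenvalues of the Laplacian of the largest component converge almost surely, and its eigenvectors converge uniformly. Up to a constant factor, the limit is the same weighted Laplace–Beltrami operator as for large $k$.

The proof also covers slowly growing $k$ and gives the $\Gamma$-limit of the graph $p$-Dirichlet energy for every $p>1$. It rests on a two-scale regularity argument of Slepčev and Thorpe, which we carry out at a random scale and combine with stochastic homogenization.

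## 1 Introduction

Spectral clustering and Laplacian eigenmaps are standard tools of unsupervised learning [BN, vL]. Both describe a data set through the first eigenvectors of a graph Laplacian. Suppose that the data $x_1,\dots,x_n$ are drawn independently from a density $\rho$ on a $d$-dimensional manifold $M$. The graph most often used joins each point to its $k$ nearest neighbors. Let $W_{xy}$ be its weights and let $\varepsilon=(k/n)^{1/d}$, which is the typical length of an edge. The eigenvectors are the normalized critical points, for $p=2$, of

$$\mathcal E_n^{(p)}(u)=\frac1{nk\,\varepsilon^p}\sum_{x,y}W_{xy}|u(x)-u(y)|^p. \tag{1.1}$$

The method is consistent if the eigenpairs converge as $n\to\infty$. For $\log n\ll k\ll n$ this is known [CG], and the limit is a multiple of

$$\Delta_\rho u=-\rho^{-1}\operatorname{div}\big(\rho^{1-2/d}\nabla u\big). \tag{1.2}$$

The proofs use that every ball of radius about $\varepsilon$ holds nearly its expected number of points, which is false for $k\ll\log n$. In practice $k$ is a constant, so that the Laplacian has $O(n)$ nonzero entries. To our knowledge it has remained open whether the method is then consistent.

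There are three obstacles when $k$ is fixed. The graph has small isolated components (see [BBSW] for the planar case), so one must pass to the largest component. That component has bottlenecks, behind which an eigenvector could localize. Finally, the graph Laplacian of a smooth function fluctuates at order $1/\varepsilon$, so there is no pointwise consistency.

We show that on the largest component the method is consistent for

$$k_0(d)\le k\ll n,$$

where $k_0(d)$ depends only on the dimension, and that the limit is always a multiple of (1.2). The heuristic reason is that the nearest-neighbor graph is unchanged by dilations. Near any point of $M$ it therefore looks like the graph of one fixed Poisson process, whatever the value of $\rho$. The disorder changes the effective conductivity, but by the same factor everywhere.

Our starting point is the work of Slepčev and Thorpe [ST] on semi-supervised learning. They showed that a graph energy controls two things separately: the oscillation of a function at scale $\varepsilon$, and the Sobolev norm of its mollification at that scale. Together these give compactness and exclude spikes. Their proof uses a transport map that moves points by much less than $\varepsilon$, and no such map exists here. We instead join the two estimates at a random scale, set by the nearby defects of the sample. This costs an arbitrarily small amount of integrability in the Sobolev estimate and a power of $\log n$ in the oscillation estimate. We then identify the limit by comparison with a Poisson process on large microscopic cubes.

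After a review of related works, Section 2 states the assumptions and results. Section 3 collects background. Section 4 contains the proofs. Section 5 shows that a popular Gaussian variant of the graph is inconsistent for every fixed $k$.

### 1.1 Discussion of Related Works

For graphs with a fixed connection radius above the connectivity threshold, spectral convergence is proved in [BIK, GS2, GGHS, CG], and uniform convergence of eigenvectors in [CGL]. The variational framework is due to García Trillos and Slepčev [GS1]. Mercer and van Gennip [MvG] recently proved uniform Sobolev inequalities on geometric graphs close to the connectivity threshold.

For nearest-neighbor graphs, Ting, Huang and Jordan [THJ] found the pointwise limit. García Trillos [GT] proved $\Gamma$-convergence of the total variation. Calder and García Trillos [CG] proved spectral convergence with rates. Self-tuned kernels are treated in [CW] and $p$-Laplacians in [FCL]. All of these take $k$ at least of order $\log n$.

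The closest results at bounded degree are those of Armstrong and Venkatraman [AV]. They prove optimal spectral convergence rates down to the percolation threshold, for the fixed-radius graph on a homogeneous Poisson process in a Euclidean domain. Braides and Caroccia [BC] obtain a $\Gamma$-limit for that graph in the plane. Stationary random graphs are homogenized in [ZP, ACG, Fa]. Our sample is not stationary, it lies on a manifold, and its edges have no uniform bound on their length in units of $\varepsilon$.

Besides [ST], we use several known ideas. Paths through good boxes go back to Antal and Pisztora [AP], and Armstrong and Dario [AD] coarsen functions on a percolation cluster at a random scale. The cell problem and its divergence-free flux are standard [ZP, Fa]. Our lower bound is a form of the blow-up method [FM], and uses a qualitative version of the multiscale Poincaré inequality of [AKM]. Uniform convergence of eigenvectors uses Stampacchia's truncation method [KS].

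## 2 Setting and Main Results

We make the following assumptions. The constant $k_0(d)$ is fixed in Lemma 4.1.

- **(A1)** $M\subset\mathbb R^D$ is a compact, connected, smooth submanifold of dimension $d\ge2$, with smooth and possibly empty boundary.
- **(A2)** The probability measure $\mu$ has a continuous, strictly positive density $\rho$ on $M$.
- **(A3)** The points $x_1,x_2,\dots$ are independent with law $\mu$.
- **(A4)** $k=k_n\ge k_0(d)$ and $k/n\to0$. Either $k$ is constant or $k\to\infty$.

Let $X_n=\{x_1,\dots,x_n\}$, let $\mu_n$ be the empirical measure, and let $\varepsilon=(k/n)^{1/d}$. Write $x\to y$ if $y$ is one of the $k$ points of $X_n\setminus\{x\}$ nearest to $x$ in $\mathbb R^D$. Let $r(x)$ be the distance from $x$ to the $k$th of these points. Fix $\alpha\in[0,1]$ and set

$$W_{xy}=\begin{cases}1&\text{if }x\to y\text{ and }y\to x,\\ \alpha&\text{if exactly one of these holds,}\\0&\text{otherwise.}\end{cases}$$

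The values $\alpha=0,\frac12,1$ give the mutual, averaged and symmetric graphs. Let $V_n$ be the vertex set of the largest connected component. We define $\mathcal E^{(p)}_n$ by (1.1), with the sum over $x,y\in V_n$.

Take $m_x=1$ for the unnormalized Laplacian, or $m_x=k^{-1}\sum_yW_{xy}$ for the random walk Laplacian, and put $\nu_n=\frac1n\sum_{x\in V_n}m_x\delta_x$. The discrete eigenvalue problem is

$$\frac2{k\varepsilon^2}\sum_yW_{xy}\big(u(x)-u(y)\big)=\lambda\,m_xu(x),\qquad x\in V_n. \tag{2.1}$$

Denote its eigenvalues by $\lambda_1^n\le\lambda_2^n\le\cdots$, and let $u_j^n$ be eigenvectors that are orthonormal in $L^2(\nu_n)$. Let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of the weak Neumann problem for $\Delta_\rho$.

The continuum functional is

$$\mathcal E_\infty^{(p)}(u)=\sigma\int_M|\nabla u|^p\rho^{1-p/d}\,d\mathrm{vol}$$

for $u\in W^{1,p}(M)$, and $+\infty$ otherwise. The limit involves two constants, $\sigma$ and $\theta$. When $k$ is constant, let $\Pi$ be a Poisson process of intensity $k$ in $\mathbb R^d$, and build the same graph on $\Pi^0=\Pi\cup\{0\}$. Set

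$$\sigma=\inf_\chi\frac1k\,\mathbb E\sum_{y\in\Pi^0}W_{0y}\,\big|y\cdot e_1+\chi(\Pi^0-y)-\chi(\Pi^0)\big|^p,\qquad \theta=\mathbb E\big[m_0\mathbf 1\{\text{the component of }0\text{ is infinite}\}\big], \tag{2.2}$$

where $\chi$ ranges over bounded measurable functions. When $k\to\infty$, set $\theta=1$ and $\sigma=\int_{|y|\le r_0}|y\cdot e_1|^p\,dy$. Here $r_0=\omega_d^{-1/d}$, and $\omega_d$ is the volume of the unit ball. Neither constant depends on $M$ or $\rho$.

Convergence of functions on $V_n$ is defined in Section 3.1.

**Theorem 2.1 (Consistency of the spectrum).** *Assume (A1)–(A4) and let $p=2$. Then $\sigma,\theta\in(0,\infty)$, and almost surely the following hold.*

*(i) $\lambda_j^n\to(\sigma/\theta)\lambda_j$ for every $j$.*

*(ii) Every subsequence has a further subsequence along which $u_j^n\to u_j$ for all $j$. The limits satisfy $\Delta_\rho u_j=\lambda_ju_j$ and are orthonormal in $L^2(\theta\mu)$.*

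*(iii) If $k\le n^{1-\gamma}$ for some $\gamma>0$ and all large $n$, in particular if $k$ is constant, then the convergence in (ii) is uniform: $\max_{x\in V_n}|u_j^n(x)-u_j(x)|\to0$.*

The set $V_n$ becomes dense in $M$ (Lemma 4.2). So if each discarded point takes the value of the nearest vertex of $V_n$, then (iii) holds on the whole sample. For example, suppose $\lambda_2$ is simple and $\delta>0$. Up to a global sign, $u_2^n$ eventually has the sign of $u_2$ at every sample point where $|u_2|\ge\delta$.

Theorem 2.1 rests on the following variational result.

**Theorem 2.2 (Compactness and $\Gamma$-convergence).** *Assume (A1)–(A4) and let $1<p<\infty$. Then $\sigma,\theta\in(0,\infty)$. Almost surely $\nu_n\to\theta\mu$ weakly, and:*

*(i) every sequence with $\sup_n\big(\mathcal E^{(p)}_n(u_n)+\|u_n\|_{L^p(\nu_n)}\big)<\infty$ has a convergent subsequence;*

*(ii) if $u_n\to u$, then $\mathcal E^{(p)}_\infty(u)\le\liminf\mathcal E^{(p)}_n(u_n)$;*

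*(iii) for every $u\in W^{1,p}(M)$ there are $u_n\to u$ with $\mathcal E^{(p)}_n(u_n)\to\mathcal E^{(p)}_\infty(u)$.*

*Statements (i) and (ii) also hold along subsequences.*

The same estimates show that semi-supervised learning works at bounded degree. Given distinct points $o_1,\dots,o_N\in M$ and real labels $y_i$, let $o_i^n$ be the vertex of $V_n$ nearest to $o_i$. Let $f_n$ minimize $\mathcal E_n^{(p)}$ subject to $f_n(o_i^n)=y_i$.

**Proposition 2.3.** *Under the assumptions of Theorem 2.2, almost surely:*

*(i) if $k\ll n^{1-d/p}$, which forces $p>d$, then $f_n$ converges uniformly to the minimizer of $\mathcal E_\infty^{(p)}$ subject to $f(o_i)=y_i$;*

*(ii) if $k\gg n^{1-d/p}$, then every limit point of $f_n$ is constant.*

**Remark 2.4.** Every sequence with $k_0\le k_n=o(n)$ has a subsequence that is constant or tends to infinity. Hence $\lambda^n_j/\lambda^n_2\to\lambda_j/\lambda_2$ in probability for all such sequences.

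**Remark 2.5.** Some lower bound on $k$ is necessary, since for $k=1$ all components of the Poisson graph are finite [HM]. Our $k_0(d)$ comes from a Peierls argument and is large. We do not determine its smallest possible value, and we obtain no rates of convergence.

## 3 Background Material

### 3.1 Convergence of Discrete Functions

For a function on a subset of $X_n$, write $\|f\|_{q,n}=(\frac1n\sum_x|f(x)|^q)^{1/q}$, with the sum over that subset. For $p\le q\le\infty$,

$$\|f\|_{q,n}\le n^{1/p-1/q}\|f\|_{p,n}. \tag{3.1}$$

We say that $u_n:V_n\to\mathbb R$ converges to $u\in L^p(\mu)$ if for every $\beta>0$ there is $\varphi\in C(M)$ with

$$\|u-\varphi\|_{L^p(\mu)}+\limsup_n\|u_n-\varphi\|_{p,n}<\beta .$$

This is a form of the $TL^p$ convergence of [GS1]. For continuous $u$ it means $\|u_n-u\|_{p,n}\to0$, since $\mu_n\to\mu$ weakly almost surely.

We will see that $\nu_n\le C\mu_n$ and $\nu_n\to\theta\mu$ with $\theta>0$. It follows that limits are unique, also on open subsets of $M$. For $p=2$ it also follows that inner products in $L^2(\nu_n)$ converge to those in $L^2(\theta\mu)$.

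### 3.2 Degree Bounds and Concentration

By Stone's lemma [DGL], a point of $\mathbb R^D$ is among the $k$ nearest neighbors of at most $C_Dk$ other points. Hence

$$\sum_yW_{xy}\le Ck, \tag{3.2}$$

and moving one sample point changes at most $Ck$ weights.

Let $N(B)$ be the number of sample points in $B$. For disjoint sets $B_i$ and real $t_i$,

$$\mathbb E\,e^{\sum t_iN(B_i)}=\Big(1+\sum\mu(B_i)(e^{t_i}-1)\Big)^n\le\prod e^{n\mu(B_i)(e^{t_i}-1)}. \tag{3.3}$$

So Chernoff bounds for disjoint sets multiply, as they do for a Poisson process.

Suppose that moving one sample point changes a statistic $Y_n$ by at most $c_n$. McDiarmid's inequality [DGL] states that $\mathbb P(|Y_n-\mathbb EY_n|>t)\le2e^{-2t^2/(nc_n^2)}$. In particular $Y_n-\mathbb EY_n\to0$ almost surely if $c_n\le(\log n)^C/n$.

### 3.3 The Graph of a Poisson Process

Let $k$ be fixed. The formula $\langle f\rangle=\frac1k\mathbb E\sum_yW_{0y}f(\Pi^0,y)$ defines a finite measure, under which $|y|$ has all moments. By the Mecke formula [LP], this measure is invariant under the reversal $(\Pi^0,y)\mapsto(\Pi^0-y,-y)$.

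Write $f(x,y)=f(\Pi-x,y-x)$ for $x,y\in\Pi$. The mean ergodic theorem gives

$$\frac1{k^2L^d}\sum_{x,y\in\Pi}\zeta(x/L)\,W_{xy}f(x,y)\longrightarrow\langle f\rangle\int\zeta\qquad\text{in probability as }L\to\infty, \tag{3.4}$$

whenever $\langle|f|\rangle<\infty$ and $\zeta$ is bounded, compactly supported and almost everywhere continuous.

For $\xi\in\mathbb R^d$, let $w$ minimize $\langle|w|^p\rangle$ over the $L^p$ closure of the functions $\xi\cdot y+\chi(\Pi^0-y)-\chi(\Pi^0)$, with $\chi$ bounded. By rotation invariance the minimum is $\sigma|\xi|^p$.

The flux $\Phi=|w|^{p-2}w$ is antisymmetric. By the Euler–Lagrange equation it is orthogonal to every $\chi(\Pi^0-y)-\chi(\Pi^0)$. Reversal turns this into $\mathbb E[\chi\sum_yW_{0y}\Phi(0,y)]=0$ for all bounded $\chi$. With $p'=p/(p-1)$, we obtain

$$\sum_yW_{xy}\Phi(x,y)=0\ \text{ for all }x\in\Pi\text{ a.s.},\qquad\langle\Phi\;\xi\cdot y\rangle=\langle|\Phi|^{p'}\rangle=\sigma|\xi|^p. \tag{3.5}$$

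## 4 Regularity and Asymptotics of the Discrete Functionals

We first bound the defects of the sample (Lemma 4.1) and construct short paths around them (Lemma 4.2). These yield the two-scale estimate (Lemma 4.3), from which compactness follows. We drop the superscript $(p)$ and always take $n$ large.

Around each point of $M$ there is a smooth chart $\psi:2Q\to M$ such that, for some $s>0$,

$$s|a-a'|\le|\psi(a)-\psi(a')|\le2s|a-a'|,\qquad1\le\tilde\rho\le2 .$$

Here $Q$ is a cube centered at the origin or, at a boundary point, its upper half, and $\tilde\rho$ is the density of $\mu$ in the chart. To get such a chart, make $d\psi(0)$ a suitable multiple of an isometry and shrink $Q$. Put $Q'=\frac12Q$. Fix finitely many charts such that the relative interiors of the sets $\psi(Q')$ cover $M$. We work in one chart at a time and identify sets with their images.

Fix $b=b(d)$ with $1/b\in\mathbb N$ and $2\omega_d(5\sqrt d\,b)^d\le\frac12$, and let $h=b\varepsilon$. A *cell* is a closed cube of the grid $h\mathbb Z^d$ contained in $Q$. The cells form a box $\Lambda$. Those that meet $Q'$ form a box $\Lambda'$. Distances between cells are measured in the maximum norm, in units of $h$. Cells are *adjacent* if they intersect.

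Let $B_z\subset\mathbb R^D$ be the ball of radius $5\sqrt d\,sh$ about the center of the cell $z$. Call $z$ *regular* if

$$N(z)\ge b^dk/2\quad\text{and}\quad N(B_z)\le k .$$

If $x\in z$, and $y$ lies in $z$ or in an adjacent cell, then $B(x,|x-y|)\subset B_z$. Hence *any two sample points in equal or adjacent regular cells are joined with weight one.*

Let $\ell_0=\lceil4^{1/d}/b\rceil$ and $\ell=\lceil2\sqrt d(\ell_0+1)\rceil+2$. Call $z$ *good* if all cells within distance $\ell$ of it are regular, and *bad* otherwise. The cells within distance $\ell_0$ of a good cell hold at least $2k$ points. Therefore

$$N(B(o,\varrho))\ge k+1\quad\text{for every point }o\text{ of a good cell, where }\varrho=2\sqrt d(\ell_0+1)sh. \tag{4.1}$$

The random scale at $z$ is

$$R_z=1+\max\{|K|:\ K\text{ is a connected set of bad cells and }\operatorname{dist}(z,K)\le3|K|\},$$

with $\max\emptyset=0$. Let $D_z$ be the union of the cells within distance $4R_z+\ell$ of $z$, and set

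$$Z_z=R_z+N(D_z)/k+k\,\mathbf 1\{R_z>1\}.$$

**Lemma 4.1 (size of defects).** *There are $k_0,c>0$, depending only on $d$, such that $\mathbb P(R_z>t)\le e^{-ckt}\le\frac12$ for all $k\ge k_0$ and all integers $t\ge1$. Almost surely,*

$$\limsup_n\ \varepsilon^d\sum_zZ_z^q<\infty\quad\text{for every }q<\infty. \tag{4.2}$$

*Moreover, almost surely for large $n$: if $k\le\log^2n$, then $\max_zZ_z\le(\log n)^C$; if $k>\log^2n$, then all cells are good and $\max_zZ_z\le C$.*

*Proof.* We have $n\mu(z)\ge b^dk$ and $n\mu(B_z)\le k/2$. So each of the two ways of being irregular has a Chernoff bound $e^{-ck}$.

Within distance $\ell$ of any $j$ bad cells one can find at least $cj$ irregular cells whose balls $B_z$ are disjoint. There are at most $C^j$ choices for a connected set of $j$ cells through a given cell, for these irregular cells, and for their types. By (3.3), a given cell therefore lies in a connected set of $j$ bad cells with probability at most $C^je^{-ckj}$. The constants so far depend only on $d$. Thus

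$$\mathbb P(R_z>t)\le\sum_{j\ge t}(6j+1)^dC^je^{-ckj},$$

which proves the first claim for large $k_0$.

The number of points within $4t+\ell$ cells of $z$, divided by $k$, has $L^q$ norm at most $C_qt^d$. Splitting according to the value of $R_z$ and using Cauchy–Schwarz gives $\mathbb EZ_z^q\le C_q$, uniformly in $k$.

If $k>\log^2n$, then by Borel–Cantelli all cells are eventually regular. Then $R_z=1$ and $N(D_z)\le Ck$.

If $k\le\log^2n$, then eventually $R_z\le\log^2n$ and $N(z)\le\log^3n$ for all $z$, so $Z_z\le(\log n)^C$. Define $\tilde Z_z$ like $Z_z$, but allowing only sets $K$ with $|K|\le\log^2n$, and truncate it at $(\log n)^C$. Then $\tilde Z_z\le Z_z$, with equality for all $z$ eventually. Moving one point changes $\varepsilon^d\sum\tilde Z_z^q$ by at most $(\log n)^{C_q}/n$. McDiarmid's inequality gives (4.2). ∎

Constants in almost sure estimates may from now on depend on the realization, but not on $n$. Note that $\varepsilon(\max_zZ_z)^q\to0$ for every $q$.

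A *bad cluster* is a maximal connected set $K$ of bad cells. Its bounding box $\hat K$ is much smaller than $\Lambda$. Since $d\ge2$, the set $\Lambda\setminus\hat K$ is connected. Let $U_K$ be the component of $\Lambda\setminus K$ that contains it. The *hull* of $K$ is $H_K=\Lambda\setminus U_K\subset\hat K$. A cell that lies in no hull is a *core* cell. Core cells are good.

**Lemma 4.2 (local connectivity).** *Almost surely, for large $n$ and every $z\in\Lambda'$:*

*(a) There is a core cell within distance $R_z$ of $z$, and $z$ is itself core if $R_z=1$. Every sample point $x\in z$ has $r(x)\le C\varepsilon R_z$.*

*(b) Any two core cells within distance $3R_z$ of $z$ are joined by a chain of adjacent good cells in $D_z$.*

*(c) All sample points of core cells lie in $V_n$. A point $x\in V_n\cap z$ is joined by a path in $D_z$ to a point of a core cell within distance $R_z$ of $z$. The component of a sample point $x\in z\setminus V_n$ stays within distance $R_z$ of $z$.*

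*Proof.* Let $\partial_K$ be the set of cells of $U_K$ adjacent to $K$. They are good, since $K$ is maximal. The unions of the cells of $U_K$ and of $H_K$ are closed connected sets that cover a box. A box is unicoherent, which means that two such sets have connected intersection (see [Pe, Chapter 9]). The cells of $\partial_K$ cover this intersection and each of them meets it. Hence $\partial_K$ is connected.

(a) Suppose that $z$ is not core, and let $H_K$ be maximal under inclusion among the hulls containing $z$. Then $\operatorname{dist}(z,K)\le|K|$, so $|K|<R_z$. In particular $R_z>1$, and $H_K\cup\partial_K$ lies within distance $R_z$ of $z$.

We claim that the cells of $\partial_K$ are core. Suppose $w\in\partial_K\cap H_{K'}$. Then $K'\ne K$, and $K\cup\{w\}$ is connected and disjoint from $K'$. It therefore lies in a component of $\Lambda\setminus K'$ other than $U_{K'}$. So $U_{K'}$ is a connected set that avoids $K$ and meets $\Lambda\setminus\hat K$. It follows that $U_{K'}\subset U_K\setminus\{w\}$, contradicting maximality. The bound on $r(x)$ follows from (4.1).

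(b) Take a chain of adjacent cells between two core cells. Suppose it meets a bad cluster $K$. Replace the part between its first entry to $H_K$ and its last exit by a chain in $\partial_K$. This removes $K$ from the chain and adds only good cells. Repeating the step, we see that any two core cells are joined by a chain of good cells.

In the situation of (b), start from a chain within distance $3R_z$ of $z$. Every cluster that it meets has $|K|<R_z$, by the definition of $R_z$. The final chain thus stays within distance $4R_z$ of $z$.

(c) By the proof of (b), the points of all core cells lie in one component $\mathcal C$. By (a), its diameter is bounded below.

Let $x\in z$ with $z$ not core, and take $H_K$ as in (a). If the component of $x$ stays in $H_K$, then it stays within distance $R_z$ of $z$ and is not $\mathcal C$.

Otherwise follow a path from $x$ up to its first edge leaving $H_K$. Name the ends of this edge so that $x'\to y'$. By (a), applied in all charts, every edge has squared length $o(\varepsilon)$. So both ends lie in $\Lambda$. The coordinate segment between them meets a cell $w\in\partial_K$ at some point $o$. Since $\psi$ is smooth,

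$$|x'-o|+|o-y'|\le|x'-y'|+C|x'-y'|^2 .$$

By (4.1), $|x'-y'|\le r(x')\le|x'-o|+\varrho$. Hence $|o-y'|\le\varrho+sh$ for large $n$, and the cell of $y'$ is within distance $\ell$ of $w$. All such cells are regular, so $y'$ is joined through them to a point of the core cell $w$. This gives the required path in $D_z$.

We have proved (c) with $\mathcal C$ in place of $V_n$. In particular $\mathcal C$ is the only component meeting $Q'$ whose diameter does not tend to zero. As $M$ is connected, $\mathcal C$ is the same for all charts. If $k>\log^2n$, it is the whole graph. Otherwise every other component has at most $(\log n)^C$ vertices, while $\mathcal C$ has at least a positive power of $n$. So $\mathcal C=V_n$. ∎

Let $\pi_n=\frac1{nk}\sum_{x,y\in X_n}W_{xy}\delta_{(x,y)}$. By Lemma 4.2(a), (4.2) and (3.2),

$$\int\Big(\frac{|x-y|}\varepsilon\Big)^qd\pi_n\le C_q,\qquad\pi_n(\text{edges with an end in }B)\le C\mu_n(B). \tag{4.3}$$

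Let $z(x)$ be the cell of $x$, and let $z^\circ$ be the cube concentric with $z$ of half its side. Since $N(z)/n\le\varepsilon^dZ_z$, Hölder's inequality and (4.2) give

$$\Big\|\,x\mapsto\frac1{|z(x)^\circ|}\int_{z(x)^\circ}|f|\,\Big\|_{q,n}\le C\|f\|_{L^{q'}(\Lambda')},\qquad1\le q<q', \tag{4.4}$$

where the left side is taken over $X_n\cap\Lambda'$. In particular $\mu_n(B)\le C|B|^{1/2}$ for any union $B$ of cells of $\Lambda'$.

Given $u:V_n\to\mathbb R$, let $u_z$ be its mean over the sample points of a core cell nearest to $z$. Let $\bar u$ equal $u_z$ on $z$. Take a radial mollifier $J$ supported in $B(0,\frac14)$, let $J_h=h^{-d}J(\cdot/h)$, and set

$$v=\frac{J_h*(\bar u\mathbf 1_\Lambda)}{J_h*\mathbf 1_\Lambda}.$$

Then $v=u_z$ on $z^\circ$. We also extend $u$ to $X_n\cap\Lambda'$. On each component other than $V_n$ we give it the constant value $u_{z'}$, where $z'\in\Lambda'$ is a cell that the component meets. This adds no energy.

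The next lemma is our counterpart of the regularity lemmas in [ST, Section 4].

**Lemma 4.3 (two-scale regularity).** *Let $1\le r<p$ and $\Theta_n=C(\max_zZ_z)^C$. Almost surely, for large $n$ and all $u:V_n\to\mathbb R$,*

$$\|\nabla v\|_{L^r(\Lambda')}\le C_r\,\mathcal E_n(u)^{1/p},\qquad\|v\|_{L^r(\Lambda')}\le C_r\|u\|_{L^p(\nu_n)}, \tag{4.5}$$

*and, on $X_n\cap\Lambda'$,*

$$\|u-\bar u\|_{r,n}\le C_r\,\varepsilon\,\mathcal E_n(u)^{1/p},\qquad\|u-\bar u\|_{p,n}\le\Theta_n\,\varepsilon\,\mathcal E_n(u)^{1/p}. \tag{4.6}$$

*Proof. Step 1.* For $f\ge0$ on $X_n$, put $f_z^\#=k^{-1}\sum_{x\in D_z}f(x)$. We claim that for every $q\ge0$,

$$\varepsilon^d\sum_{z\in\Lambda'}Z_z^q\,(f_z^\#)^r\le C\|f\|_{p,n}^r . \tag{4.7}$$

By Jensen's inequality the left side is at most $\frac1n\sum_xf(x)^rY(x)$, where $Y(x)=\sum_{z:\,x\in D_z}Z_z^{q+r}$.

If $x\in D_z$, then $1+\operatorname{dist}(z,z(x))\le CZ_z$. The weights $(1+\operatorname{dist}(z,z(x)))^{-d-1}$ are summable in $z$. So for $t\ge1$, Jensen's inequality gives

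$$Y(x)^t\le C\sum_{z:\,x\in D_z}Z_z^{t(q+r+d+1)}.$$

Sum over $x$ and use $N(D_z)/n\le\varepsilon^dZ_z$. By (4.2), $\|Y\|_{t,n}\le C$, and (4.7) follows from Hölder's inequality. Since $Y\le C(\max Z_z)^{q+r+d}$, the bound (4.7) also holds for $r=p$, with an extra power of $\max Z_z$.

*Step 2.* Let $g(x)=(k\varepsilon)^{-1}\sum_yW_{xy}|u(x)-u(y)|$ on $V_n$, and $g=0$ elsewhere. By (3.2), $\|g\|_{p,n}^p\le C\mathcal E_n(u)$.

Adjacent regular cells $w,w'$ are completely joined and hold at least $ck$ points each. If their points lie in $V_n$, the means of $u$ over them differ by at most $C\varepsilon k^{-1}\sum_{x\in w}g(x)$.

Suppose $\operatorname{dist}(z,z')\le R_z$. The core cells nearest to $z$ and to $z'$ then lie within distance $3R_z$ of $z$. Summing along a self-avoiding chain from Lemma 4.2(b), we get

$$|u_{z'}-u_z|\le C\varepsilon\,g_z^\#. \tag{4.8}$$

Hence $|\nabla v|\le Cg_z^\#$ on $z$. Since $m_x\ge c$ on core cells, also $|v|\le C(m|u|\mathbf 1_{V_n})_z^\#$ on $z$. Now (4.7) gives (4.5).

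*Step 3.* For a sample point $x\in z$, we claim that

$$|u(x)-u_z|\le\begin{cases}C\varepsilon\,g(x)&\text{if }R_z=1,\\ C\varepsilon\,k^2g_z^\#&\text{if }R_z>1.\end{cases}$$

If $R_z=1$, then $z$ is core and $x$ is joined to all its other points, which gives the first bound. Let $R_z>1$. If $x\notin V_n$, use (4.8) and Lemma 4.2(c). If $x\in V_n$, follow a self-avoiding path from Lemma 4.2(c) to a point $y$ of a core cell $w$. An edge starting at $x'$ changes $u$ by at most $Ck\varepsilon g(x')$, so $|u(x)-u(y)|\le C\varepsilon k^2g_z^\#$. Finally $|u(y)-u_w|\le C\varepsilon g(y)$, and (4.8) bounds $|u_w-u_z|$. This proves the claim.

When $R_z>1$ we have $k\le Z_z$. So (4.6) follows from the claim, (4.7), and its version for $r=p$. ∎

We next describe the graph at scale $\varepsilon$. For $a\in Q$ let

$$A_a=\rho(\psi(a))^{1/d}\big(d\psi(a)^Td\psi(a)\big)^{1/2},\qquad\text{so that }\det A_a=\tilde\rho(a).$$

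Let $\Pi_a=A_a^{-1}\Pi$, with the graph carried over from $\Pi$. For $L\in\mathbb N$, an *$L$-cube* is a cube $S\subset Q'$ of the grid $L\varepsilon\mathbb Z^d$. We write $S=a_S+\varepsilon[0,L]^d$ and call $(a-a_S)/\varepsilon$ the rescaled coordinates.

Let $1/\tau\in\mathbb N$. Call $S$ *$\tau$-uniform* if its concentric triple lies in $Q'$, and each cube of the grid $\tau\varepsilon\mathbb Z^d$ in that triple holds between $(1-\tau)\tilde\rho(a_S)\tau^dk$ and $(1+\tau)\tilde\rho(a_S)\tau^dk$ points.

**Lemma 4.4 (local limits).**

*(a) Let $k$ be constant, let $a_n\to a\in\operatorname{int}Q'$, and let $B\subset\mathbb R^d$ be a ball. One can couple $(X_n-a_n)/\varepsilon$ with $\Pi_a$ so that, with probability tending to one, they have the same points in $B$ and the same weighted edges at those points. The same holds if a point is added at $a_n$ and at $0$, respectively.*

*(b) Let $k\to\infty$, and fix $L$ large and $\tau$ small. Almost surely, the total volume of the $L$-cubes that are not $\tau$-uniform tends to zero. Let $x$ be a sample point in the concentric double of a $\tau$-uniform cube $S$. For large $n$, in rescaled coordinates, its $k$ nearest neighbors include every $y\ne x$ with $|A_{a_S}(y-x)|\le r_0-C\tau$, and they all satisfy $|A_{a_S}(y-x)|\le r_0+C\tau$.*

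*Proof.* Near $a$, the ambient distance between points with rescaled coordinates $x,y$ is $(1+o(1))\varepsilon\rho(\psi(a))^{-1/d}|A_a(y-x)|$, uniformly for bounded $x,y$.

(a) The rescaled sample has intensity $k\tilde\rho(a_n+\varepsilon\,\cdot)$, which tends to $k\tilde\rho(a)$ locally uniformly. By Poisson approximation, its restriction to any ball converges in total variation to that of $\Pi_a$. Almost surely $\Pi_a$ has no ties between distances. So with probability tending to one, the distances within that ball are ordered in the same way in both models.

In both models a given point has rescaled $r(x)>t$ with probability at most $Ce^{-ct^d}$. Hence, except with probability as small as we please, all edges at points of $B$ are determined inside a sufficiently large ball. Adding one point does not affect the argument.

(b) Apart from a boundary layer of vanishing volume, a cube fails to be $\tau$-uniform with probability at most $C_{L,\tau}e^{-c_\tau k}$. Use Borel–Cantelli when $k>\log^2n$, and McDiarmid's inequality otherwise. Near a $\tau$-uniform cube, the ellipsoid $\{y:|A_{a_S}(y-x)|\le t\}$ holds $(1+O(\tau))k\omega_dt^d$ points for $t$ near $r_0$. This gives the last claim. ∎

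**Lemma 4.5 (limit of the vertex measure).** *Almost surely $\nu_n\to\theta\mu$ weakly, and $\theta>0$.*

*Proof.* Let $k$ be constant. Define $\nu_n^t$ like $\nu_n$, but using all components with more than $t$ vertices. Let $\varphi\in C(M)$. Conditioning on $x_1$ and using Lemma 4.4(a), we get $\mathbb E\int\varphi\,d\nu_n^t\to\theta_t\int\varphi\,d\mu$. Here $\theta_t$ is defined like $\theta$, with components of more than $t$ vertices, so $\theta_t\downarrow\theta$. Moving a point changes the integral by at most $C_t/n$. Hence $\nu_n^t\to\theta_t\mu$ almost surely.

By Lemma 4.2(c), a point outside $V_n$ whose component has more than $t$ vertices lies in a cell with $Z_z>t/k$. By (4.2), $\nu_n^t-\nu_n$ has mass at most $C/t$. So $\nu_n\to\theta\mu$. A cell with $R_z=1$ contributes at least $c\varepsilon^d$ to $\nu_n(M)$, and $\mathbb P(R_z=1)\ge\frac12$. Hence $\theta>0$.

Let $k\to\infty$. A point outside $V_n$ lies in a cell with $Z_z\ge k$, so $\mu_n(X_n\setminus V_n)\le C/k$. By Lemma 4.4(b), a point in a $\tau$-uniform cube has at most $C\tau k$ nearest neighbors that are not mutual. By (4.4), the other points have vanishing $\mu_n$-mass. As $\tau$ is arbitrary, only $o(nk)$ of the relations $x\to y$ are not mutual. Thus $\|m-1\|_{1,n}\to0$, and $\nu_n\to\mu$. ∎

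**Proposition 4.6 (compactness).** *Almost surely the following hold.*

*(a) If $\mathcal E_n(u_n)+\|u_n\|_{L^p(\nu_n)}$ is bounded, then along a subsequence $u_n\to u$, and in each chart $v_n\rightharpoonup u$ in $W^{1,r}(Q')$ for $1<r<p$.*

*(b) If in addition $n\varepsilon^p\to0$, then $u$ is continuous and $\max_{V_n}|u_n-u|\to0$ along that subsequence.*

*(c) If $k\le n^{1-\gamma}$, there is $q>p$ such that for large $n$ and all $u:V_n\to\mathbb R$,*

$$\|u\|_{q,n}\le C\big(\mathcal E_n(u)^{1/p}+\|u\|_{p,n}\big). \tag{4.9}$$

*Proof.* Take $r<p$ so close to $p$ that $W^{1,r}$ embeds compactly in $L^{q'}$ for some $q'>p$. The boxes $\Lambda'$ converge to $Q'$, so their Sobolev constants are bounded.

(a) By (4.5), along a subsequence $v_n\rightharpoonup u$ in $W^{1,r}(Q')$ and $v_n\to u$ in $L^{q'}(Q')$. After decreasing $q'$ slightly, also $\|v_n\|_{L^{q'}(\Lambda'\setminus Q')}\to0$. Recall that $v_n=\bar u_n$ on each $z^\circ$. For continuous $\varphi$, (4.4) and (4.6) give, on $X_n\cap\Lambda'$,

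$$\limsup\|u_n-\varphi\|_{p,n}\le C\|u-\varphi\|_{L^{q'}(Q')},$$

because $\Theta_n\varepsilon\to0$. So $u_n\to u$ in the chart. By Lemma 4.5 the limits in different charts agree on overlaps, and a partition of unity gives $u_n\to u$ on $M$.

(b) Here $p>d$. By (3.1) and (4.6),

$$\max|u_n-\bar u_n|\le C\,\Theta_n(n\varepsilon^p)^{1/p}.$$

This tends to zero. Indeed, $\Theta_n$ is bounded when $k>\log^2n$, and otherwise $n\varepsilon^p$ is polynomially small. Taking $d<r<p$, the $v_n$ are equicontinuous by Morrey's inequality. The claim follows.

(c) Take $p<q<q'$ with $1/p-1/q<\gamma/d$. Bound $\|\bar u\|_{q,n}$ by (4.4), (4.5) and the Sobolev embedding. Bound $\|u-\bar u\|_{q,n}$ by (3.1) and (4.6), using $\varepsilon\le n^{-\gamma/d}$. ∎

### 4.1 Identification of the Limit via $\Gamma$-Convergence

In a chart, the integrand of $\mathcal E_\infty$ is $F(a,\xi)=\sigma\tilde\rho(a)|A_a^{-1}\xi|^p$. For an $L$-cube $S$ we use rescaled coordinates and write

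$$[f]_S=\frac1{k^2L^d}\sum_{x,y\in X_n\cap S}W_{xy}f(x,y),\qquad e_S(f)=\big[\,|f(y)-f(x)|^p\big]_S .$$

The edges inside $S$ contribute $|S|\,e_S(u/\varepsilon)$ to the energy (1.1) of the whole graph.

Given $\eta,\delta,C_\eta>0$, call $S$ *homogenized* if the following hold for every unit vector $\xi$.

- **(U)** There is $\chi:X_n\cap S\to[-C_\eta,C_\eta]$ with $e_S(\xi\cdot x+\chi)\le F(a_S,\xi)+\eta$.
- **(L)** Every $f$ with $(kL^d)^{-1}\sum_{x\in X_n\cap S}|f(x)-\xi\cdot x|\le\delta L$ satisfies $e_S(f)\ge F(a_S,\xi)-\eta$.

**Lemma 4.7 (cell estimates).** *For each $\eta>0$ there are $\delta,C_\eta>0$ such that, almost surely,*

$$\lim_{L\to\infty}\limsup_{n\to\infty}\ \sum_{S\text{ not homogenized}}|S|=0 .$$

*Proof.* Fix $\zeta\in C_c^1((0,1)^d)$ with $0\le\zeta\le1$ and $F(a,\xi)(1-\int\zeta)<\eta/8$ for all $a$ and all unit $\xi$. Write $\zeta_x=\zeta(x/L)$.

*Step 1: a deterministic criterion.* Suppose $N(S)\le CkL^d$. Suppose also that for each $\xi$ in a finite $\delta$-net of the unit sphere there are a function $\chi$ and an antisymmetric $\Phi$ with

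$$|\chi|\le C_\eta,\qquad e_S(\xi\cdot x+\chi)\le F(a_S,\xi)+\eta/2, \tag{4.10}$$

$$\big[\,1+|y-x|^{2p}+|\Phi|^{p'}\big]_S\le C, \tag{4.11}$$

$$\big[\,\zeta_x\big(p\,\Phi\;\xi\cdot(y-x)-(p-1)|\Phi|^{p'}\big)\big]_S\ge F(a_S,\xi)-\eta/2, \tag{4.12}$$

$$\Big|\frac1k\sum_{y\in X_n\cap S}W_{xy}\Phi(x,y)\Big|\le\frac1L\quad\text{whenever }\zeta_x\ne0. \tag{4.13}$$

We claim that $S$ is then homogenized, provided $\delta$ is small in terms of $\eta$. Property (U) follows from (4.10) and (4.11) by approximating $\xi$ from the net.

For (L), we may assume that $\xi$ is in the net. This replaces $\delta$ by $C\delta$ and changes $F$ by at most $C\delta$. Let $g$ be $f-\xi\cdot x$ truncated at $\pm\sqrt\delta L$, and let $\tilde f=\xi\cdot x+g$. The truncation affects at most $C\sqrt\delta\,kL^d$ vertices. On every edge, the increment of $\tilde f$ is a convex combination of those of $f$ and $\xi\cdot x$. By (3.2), (4.11) and Cauchy–Schwarz,

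$$e_S(\tilde f)\le e_S(f)+C\delta^{1/4}.$$

Young's inequality gives $|t|^p\ge p\Phi t-(p-1)|\Phi|^{p'}$. With (4.12), we get

$$e_S(\tilde f)\ge F(a_S,\xi)-\eta/2+p\big[\zeta_x\Phi\,(g(y)-g(x))\big]_S .$$

By antisymmetry,

$$\big[\zeta_x\Phi\,(g(y)-g(x))\big]_S=\big[(\zeta_x-\zeta_y)\Phi\,g(y)\big]_S-2\big[\zeta_x\,g(x)\,\Phi\big]_S .$$

The first term is at most $C\sqrt\delta\operatorname{Lip}(\zeta)$ in absolute value, by (4.11). The second is at most $C\sqrt\delta$, by (4.13). This proves (L).

*Step 2: constant $k$.* Fix $a\in\operatorname{int}Q'$ and consider $\Pi_a$ in $[0,L]^d$. Take a bounded near-minimizer in (2.2), rotated and scaled to the slope $A_a^{-1}\xi$. Take the flux of Section 3.3 for the same slope. Carry both over to $\Pi_a$, and call them $\chi$ and $\Phi$. The bound $C_\eta$ on $\chi$ is independent of $a$ and $\xi$. The change of variables multiplies spatial averages by $\det A_a=\tilde\rho(a)$.

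With probability tending to one as $L\to\infty$, no edge joins the support of $\zeta(\cdot/L)$ to the outside of the cube. On this event (4.13) holds, by (3.5). By (3.4) and (3.5), the other conditions of Step 1 also hold with probability tending to one, with $a$ in place of $a_S$ and $\eta/4$ in place of $\eta/2$.

Apply Lemma 4.4(a) to the $L$-cube containing $a$. We obtain

$$\lim_{L\to\infty}\limsup_{n\to\infty}\mathbb P(\text{the }L\text{-cube containing }a\text{ is not homogenized})=0 .$$

Integrating over $a$ gives the claim in expectation. Moving one point affects at most $Ck$ cubes, each of volume $L^dk/n$. McDiarmid's inequality gives the claim almost surely.

*Step 3: $k\to\infty$.* Take $\chi=0$ and $\Phi(x,y)=|\xi\cdot(y-x)|^{p-2}\,\xi\cdot(y-x)$. In (4.10)–(4.13), replace $k^{-1}\sum_x$ by $\tilde\rho(a_S)\int dx$, and $W_{xy}$ by $\mathbf 1\{|A_{a_S}(y-x)|\le r_0\}$. For large $L$, the energy in (4.10) becomes at most $F$, and (4.11) holds. The left side of (4.12) becomes $F\int\zeta$. The left side of (4.13) vanishes, because $\Phi$ is odd in $y-x$.

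By Lemma 4.4(b), on a $\tau$-uniform cube and for large $n$, the error in this replacement tends to zero with $\tau$, for fixed $L$. So for small $\tau$ all $\tau$-uniform cubes are homogenized. The other cubes have vanishing total volume. ∎

We use Lemma 4.7 only for rational $\eta$, so a single null set suffices.

**Lemma 4.8 (recovery sequence).** *Almost surely, for every $\varphi\in C^\infty(M)$ and $\eta>0$ there are $u_n$ with $\max_{V_n}|u_n-\varphi|\to0$ and $\limsup\mathcal E_n(u_n)\le\mathcal E_\infty(\varphi)+C_\varphi\eta$. Moreover $\sigma>0$.*

*Proof.* Let $\beta>0$. Choose finitely many disjoint closed coordinate cubes, each interior to some $Q'$, with total $\mu$-measure at least $1-\beta$. Call an $L$-cube *active* if it is homogenized and lies in one of them.

On an active cube $S$, put $u_n=\varphi+\varepsilon|\xi_S|\chi_S$. Here $\xi_S=\nabla\varphi(a_S)$, and $\chi_S$ is given by (U) for the direction of $\xi_S$. Put $u_n=\varphi$ at all other sample points. We bound the energy on the whole graph, which is at least the energy on $V_n$.

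On $S$, the function $\varphi$ is affine up to $O(L^2\varepsilon^2)$. So the edges with both ends in one active cube contribute at most $\mathcal E_\infty(\varphi)+C_\varphi\eta+o(1)$.

Any other edge is longer than $\sqrt L\,\varepsilon$, or has an end outside the active cubes, or has an end within $C\sqrt L\,\varepsilon$ of the boundary of one. By (4.3), (4.4) and Lemma 4.7, these edges have $\pi_n$-mass at most $C\beta$, once $L$ and then $n$ are large. On them,

$$|u_n(x)-u_n(y)|/\varepsilon\le C_\varphi\big(C_\eta+|x-y|/\varepsilon\big).$$

By Cauchy–Schwarz and (4.3), they contribute at most $C_\varphi(1+C_\eta)^p\sqrt\beta$. Choose $\beta$ to make this less than $\eta$.

For this sequence $v_n\to\varphi$ uniformly. If $\sigma$ were zero, (4.5) would give $\|\nabla\varphi\|_{L^r(Q')}\le C\eta^{1/p}$ for every $\eta$, which is false when $\varphi$ is not constant on $Q'$. ∎

**Lemma 4.9 (liminf inequality).** *Almost surely, $u_n\to u$ implies $\mathcal E_\infty(u)\le\liminf\mathcal E_n(u_n)$.*

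*Proof.* Pass to a subsequence along which the energies converge to their lower limit, which we may assume finite. Fix $1<r<p$. By Proposition 4.6 and uniqueness of limits, $v_n\rightharpoonup u$ in $W^{1,r}(Q')$.

Let $Q_0\subset\operatorname{int}Q'$ be a closed cube. It suffices to show that the edges inside $Q_0$ carry, in the limit, energy at least $\int_{Q_0}F(a,\nabla u)\,da$. One then sums over disjoint cubes that exhaust $M$ up to a null set. We use the extension of $u_n$ to $X_n\cap\Lambda'$, which has the same energy.

*Step 1: a Poincaré inequality.* Let $P_T$ denote averaging over the $T^d$ subcubes of side $1/T$ of the unit cube. For every $\tau>0$ there is $T\in\mathbb N$ such that all $f\in W^{1,r}$ of mean zero satisfy

$$\|f\|_r\le\tau\|\nabla f\|_r+T\|P_T\nabla f\|_r . \tag{4.14}$$

Otherwise there are $f_T$ of mean zero with $\|f_T\|_r=1$, $\|\nabla f_T\|_r\le1/\tau$ and $P_T\nabla f_T\to0$. Then $\nabla f_T\to0$ in distributions. By Rellich's theorem $f_T\to0$ in $L^r$, a contradiction.

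*Step 2: choice of a scale.* Fix $\eta$, and take $\delta$ from Lemma 4.7. Let $\tau$ be small and let $T$ be as in (4.14). Consider the scales $L_i=L_0T^i$ for $0\le i\le I$. We work on the union of the $L_I$-cubes contained in $Q_0$. Let $\xi_i$ be the average of $\nabla v_n$ on each $L_i$-cube.

The norms $\|\xi_i\|_r$ are bounded and nonincreasing in $i$. So some $i=i(n)\ge1$ has $\|\xi_{i-1}\|_r-\|\xi_i\|_r\le C/I$. Jensen's inequality gives $\|\frac12(\xi_{i-1}+\xi_i)\|_r\ge\|\xi_i\|_r$. By uniform convexity of $L^r$, we can fix $I$, independently of $n$ and $L_0$, so that

$$T\|\xi_{i-1}-\xi_i\|_r\le\tau .$$

Now fix $L_0\ge1/\tau$ so large that, at each of these scales, the cubes that are not homogenized eventually have total volume less than $\eta$. Put $L=L_i$, and let $\xi_S$ be the value of $\xi_i$ on the $L$-cube $S$.

*Step 3: approximation by affine functions.* Let $w_n$ be affine on each $S$, with slope $\xi_S$ and the same mean as $v_n$. Rescaling (4.14) gives $\|v_n-w_n\|_r\le C\tau L\varepsilon$. For a sample point $x$ in a cell $z\subset S$,

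$$|u_n(x)-w_n(x)|\le|u_n(x)-\bar u_n(x)|+\frac1{|z^\circ|}\int_{z^\circ}|v_n-w_n|+C\varepsilon|\xi_S| .$$

By (4.4) and (4.6),

$$\|u_n-w_n\|_{1,n}\le C\varepsilon+C\tau L\varepsilon\le\delta\eta^2L\varepsilon,$$

provided $\tau$ was chosen small enough. By Markov's inequality, outside cubes of total volume at most $\eta$,

$$\frac1{kL^d}\sum_{x\in X_n\cap S}|u_n(x)-w_n(x)|\le\delta\eta L\varepsilon . \tag{4.15}$$

*Step 4: conclusion.* Call $S$ *usable* if it is homogenized, satisfies (4.15), and has $|\xi_S|\ge\eta$. On a usable cube, (L) applies to $u_n/(\varepsilon|\xi_S|)$ minus a constant.

Let $\xi'_n$ equal $\xi_S$ on usable cubes, and zero elsewhere in $Q_0$. Since $F(a,\xi)\ge c|\xi|^p$ by Lemma 4.8, the energy inside $Q_0$ is, for large $n$, at least

$$(1-C\eta)\int_{Q_0}F(a,\xi'_n)\,da .$$

By Hölder's inequality, $\|\xi'_n-\xi_i\|_1\le C\eta^{1-1/r}$.

Let $\eta=\eta_n\to0$ so slowly that these estimates hold and $L_I\varepsilon\to0$. Then $\xi_i\rightharpoonup\nabla u$ in $L^r(Q_0)$, so $\xi'_n\rightharpoonup\nabla u$ in $L^1(Q_0)$. Weak lower semicontinuity of the convex functional $\int F(a,\cdot)\,da$ completes the proof. It also shows that $u\in W^{1,p}(M)$. ∎

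### 4.2 Proofs of Theorems 2.1 and 2.2 and Proposition 2.3

*Proof of Theorem 2.2.* The constants are finite by (3.2) and the choice $\chi=0$ in (2.2). They are positive by Lemmas 4.5 and 4.8, and Lemma 4.5 gives the limit of $\nu_n$. Part (i) is Proposition 4.6(a), and part (ii) is Lemma 4.9. Part (iii) follows from Lemma 4.8, the density of $C^\infty(M)$ in $W^{1,p}(M)$, a diagonal argument, and (ii). ∎

*Proof of Theorem 2.1.* Write $\mathcal E_n(\cdot,\cdot)$ for the bilinear form and $\tilde\lambda_j=(\sigma/\theta)\lambda_j$. Equation (2.1) says that $\mathcal E_n(u,w)=\lambda\int uw\,d\nu_n$ for all $w$.

*Step 1: parts (i) and (ii).* Take recovery sequences for the first $j$ continuum eigenfunctions. Let $f_n\to f$ and $g_n\to g$ be two of them. The liminf inequality for $f_n\pm g_n$ and the parallelogram law give $\mathcal E_n(f_n,g_n)\to\mathcal E_\infty(f,g)$. The inner products converge as well. By the min–max principle, $\limsup\lambda_j^n\le\tilde\lambda_j$.

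The eigenvectors therefore have bounded energy. Every subsequence has a further subsequence along which they converge to an orthonormal family $(u_j)$ in $L^2(\theta\mu)$. Along it, for each unit vector $c\in\mathbb R^j$,

$$\mathcal E_\infty\Big(\sum_{i\le j}c_iu_i\Big)\le\liminf\sum_{i\le j}c_i^2\lambda_i^n\le\liminf\lambda_j^n .$$

By the min–max principle, $\tilde\lambda_j\le\liminf\lambda_j^n$. This proves (i). Since $\mathcal E_\infty(u_j)\le\tilde\lambda_j$, and $u_j$ is orthogonal to $u_1,\dots,u_{j-1}$, induction on $j$ proves (ii).

*Step 2: part (iii).* The eigenfunction $u_j$ is continuous on $M$, by the De Giorgi–Nash theorem and reflection at the boundary. Fix $\delta\in(0,1)$ and a smooth $\varphi$ with $|u_j-\varphi|\le\delta$. For $t\in[2\delta,3\delta]$, put

$$w_t=(u_j^n-\varphi-t)_+,\qquad a(t)=\mu_n\{x\in V_n:w_t(x)>0\}.$$

By (ii), $a(2\delta)\to0$ along the subsequence. Testing (2.1) with $w_t$ gives

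$$\mathcal E_n(w_t)\le\mathcal E_n(u_j^n-\varphi,w_t)=\lambda_j^n\int u_j^nw_t\,d\nu_n-\mathcal E_n(\varphi,w_t).$$

Let $q>2$ be as in (4.9), and fix $\beta\in(1/q,1/2)$. Where $w_t>0$ we have $|u_j^n|\le w_t+C$. So the first term on the right is at most $C\|w_t\|_{2,n}^2+Ca(t)$. The second involves only edges with an end in $\{w_t>0\}$. By (4.3) and Hölder's inequality, it is at most $Ca(t)^\beta\mathcal E_n(w_t)^{1/2}$ in absolute value. Hence

$$\mathcal E_n(w_t)\le C\|w_t\|_{2,n}^2+Ca(t)^{2\beta}.$$

Now apply (4.9) and $\|w_t\|_{2,n}\le a(t)^{1/2-1/q}\|w_t\|_{q,n}$. Since $a(t)\le a(2\delta)\to0$, the $L^2$ term can be absorbed, leaving $\|w_t\|_{q,n}\le Ca(t)^\beta$. Thus

$$a(t')\le C(t'-t)^{-q}a(t)^{\beta q},\qquad2\delta\le t<t'\le3\delta .$$

With $t_i=3\delta-2^{-i}\delta$, this reads $a(t_{i+1})\le C_\delta2^{iq}a(t_i)^{\beta q}$. Because $\beta q>1$, it forces $a(t_i)\to0$ as $i\to\infty$ once $a(t_0)$ is small enough. So $a(3\delta)=0$ for large $n$, and $u_j^n\le u_j+4\delta$ on $V_n$. The same argument applies to $-u_j^n$, and $\delta$ is arbitrary. ∎

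*Proof of Proposition 2.3.* By truncation, $|f_n|\le\max|y_i|$. The two regimes are $n\varepsilon^p\to0$ and $n\varepsilon^p\to\infty$.

In the first regime, let $f$ be the continuum minimizer, which is unique by strict convexity. A recovery sequence for $f$ converges uniformly, by Proposition 4.6(b). Since $o_i^n\to o_i$, it misses the labels by $o(1)$. Correct it by adding $o(1)$ multiples of fixed smooth bump functions. By (4.3), this changes the energy by $o(1)$. So $\limsup\mathcal E_n(f_n)\le\mathcal E_\infty(f)$. By Proposition 4.6(b), every subsequence of $f_n$ has a uniform limit point, and that limit satisfies the constraints. By Lemma 4.9, it equals $f$.

In the second regime we use the spikes of [ST]. The function equal to $y_i$ at $o_i^n$ and zero elsewhere has energy at most $C/(n\varepsilon^p)$, by (3.2). So $\mathcal E_n(f_n)\to0$. By Lemma 4.9, every limit point of $f_n$ is constant. ∎

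## 5 A Degenerate Model

Step 3 of the proof of Lemma 4.3 used that the nonzero weights are bounded below. One might try to avoid discarding small components by using Gaussian weights, which make the graph connected. The self-tuning weights of Zelnik-Manor and Perona [ZMP] are

$$\widetilde W_{xy}=\exp\Big(-\frac{|x-y|^2}{r(x)\,r(y)}\Big),\qquad x\ne y .$$

For fixed $k$, these weights destroy consistency.

**Proposition 5.1 (Degeneracy of the self-tuned model).** *Assume (A1)–(A3) and fix $k\ge1$. There is $c>0$ such that, almost surely for large $n$, problem (2.1) on $X_n$ with weights $\widetilde W$ has at least $\sqrt n$ eigenvalues below $\exp(-n^c)$.*

*Proof.* Let $\tau=n^{-1/(4d(k+1))}$. Take $cn$ disjoint balls of radius $\varepsilon$ centered on $M$. Call a ball *special* if it holds exactly $k+1$ sample points, all within $\tau\varepsilon$ of its center. This has probability at least $c\tau^{d(k+1)}=cn^{-1/4}$. By McDiarmid's inequality, eventually at least $\sqrt n$ balls are special.

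Let $x$ be a sample point in a special ball, and let $y$ be one outside it. Then $|x-y|\ge\varepsilon/2$, $r(x)\le2\tau\varepsilon$, and $r(y)\le|x-y|+2\tau\varepsilon\le2|x-y|$. Hence $\widetilde W_{xy}\le e^{-1/(8\tau)}$. The weights within the ball are at least $e^{-1}$, so $m_x\ge e^{-1}$.

On the span of the indicator functions of the special balls, the Rayleigh quotient is therefore at most $n^Ce^{-1/(8\tau)}$. The min–max principle completes the proof. ∎
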